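\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,cite}
\usepackage[top=2.5cm,bottom=2.5cm,left=1.8cm,right=1.8cm]{geometry}
\usepackage{indentfirst}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\W}{\mathsf{W}}
\begin{document}

\begin{center}
{\Large\textsf{\textbf{The Modified First Law of Black Hole Thermodynamics from the Action of Non-Commutative Gauge Gravity}}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}{\large\textsf{\textbf{Abstract}}}\end{center}
\begin{quote}
Touati and Zaim proposed a first law for the non-commutative (NC) Schwarzschild black hole in which the NC parameter $\Theta$ has a conjugate potential $\cA$. We derive such a law from the field equations of Lorentz-invariant NC gauge gravity, to all orders in $\Theta$ and including rotation. For the twist $\partial_t\wedge\partial_\phi$, regular stationary axisymmetric black holes obey
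\[
S=\tfrac14A,\qquad \tfrac12M=TS+\Omega J+\Theta\cA,\qquad d(M-\Theta\cA)=TdS+\Omega dJ+\cA\,d\Theta ,
\]
where $M$ is the ADM mass and $\cA$ is an explicit gauge-invariant integral. We evaluate $\cA$ at leading order in closed form for every spin. It has the sign of $\Theta$ and raises the extremal mass. We also solve the field equations at order $\Theta^2$ for the static black hole, which confirms the general formulas. For the radial twist $\partial_r\wedge\partial_\phi$ of the original proposal, the same field equations have no solution that reduces to Schwarzschild.
\end{quote}

\section{Introduction}

Black hole thermodynamics \cite{bek,haw} is one of the few places where a proposal for quantum spacetime can be tested for consistency. In non-commutative (NC) geometry the coordinates obey $[x^\mu,x^\nu]_\star=i\Theta^{\mu\nu}$. For two commuting vector fields $X_1,X_2$, with Lie derivatives $\ell_1,\ell_2$, the product of forms is
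\begin{equation}\label{star}
f\wedge_\star g=f\exp\Big[\frac{i\Theta}{2}\big(\overleftarrow{\ell_1}\wedge\overrightarrow{\ell_2}-\overleftarrow{\ell_2}\wedge\overrightarrow{\ell_1}\big)\Big]g ,
\end{equation}
and we call $X_1\wedge X_2$ the twist. Gravity is then formulated as a gauge theory, and the Seiberg--Witten (SW) map \cite{SW} expresses its NC fields through an ordinary tetrad and spin connection \cite{cham1,cham2,AC,ACD}.

The usual route to a NC black hole is to apply the SW map to a classical tetrad and to read the thermodynamics from the deformed metric at order $\Theta^2$ \cite{CTZ,TZ0}. In this way Touati and Zaim \cite{TZ} were led, for the twist $\partial_r\wedge\partial_\phi$, to postulate
\begin{equation}\label{TZlaw}
d\hat M=\hat T\,d\hat S+\cA\,d\Theta ,
\end{equation}
and they reported a phase transition. The second-order map was later corrected \cite{JKP}, and the Schwarzschild thermodynamics was recomputed with it \cite{ZB}. The most recent treatment of Kerr \cite{QDE} finds corrections to the temperature and entropy that diverge at the horizon. A potential conjugate to the deformation parameter also appears for $\kappa$-deformed black holes \cite{KRW}.

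The deformed metrics of \cite{CTZ,TZ0,TZ,JKP,ZB,QDE} are not obtained by solving NC field equations, so nothing guarantees a first law for them. The SW image of Schwarzschild was in fact found not to solve the NC Einstein equations studied in \cite{ADE}. If the SW map is not used, classical solutions stay undeformed when the twist contains a Killing vector \cite{SS,OS,ACsol}.

In the present study we start from the SW-expanded action of Aschieri and Castellani \cite{AC,ACD}, which has the same fields as general relativity and is locally Lorentz invariant at every order. We derive the modified first law from its field equations to all orders in $\Theta$, and we compute the potential for all spins at leading order. To our knowledge neither has been done before. The tools are known: the boundary-term method of Wald and Iyer \cite{wald,IW}, and the evaluation of a correction on the uncorrected Kerr metric, as in Reall and Santos \cite{RS}.

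This paper is organized as follows. In Sect.~2 we exclude radial twists, sum the action for the twist $\partial_t\wedge\partial_\phi$, and solve for the static black hole. In Sect.~3 we derive the first law. In Sect.~4 we compute the NC potential of the rotating black hole and discuss phase transitions and pressure.

\section{Non-commutative corrections for stationary black holes}

We use Planck units, signature $(-+++)$ and $\epsilon_{0123}=1$. Wedge signs are often omitted, $e^{ab}=e^ae^b$, and $s=\sin\theta$, $c=\cos\theta$. Let $\Gamma=\gamma_0\gamma_1\gamma_2\gamma_3$ and $\gamma_5=i\Gamma$. For a Lorentz vector $n$ and a generator $p$ we put $\gamma(n)=n^a\gamma_a$ and $\gamma(p)=\frac14p^{ab}\gamma_{ab}$, and we define the dual by $\gamma(\tilde p)=\Gamma\gamma(p)$. Then
\begin{equation}\label{cliff}
[\gamma(p),\gamma(n)]=\gamma(pn),\quad \{\gamma(p),\gamma(n)\}=-\Gamma\gamma(\tilde pn),\quad \{\gamma(p),\gamma(q)\}=\tfrac14(\tr pq-\Gamma\tr\tilde pq),
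\end{equation}
where $\tr$ is taken over vector indices. In terms of matrix units the boosts are $K_i=E_{0i}+E_{i0}$. The rotations are $L_i=\tilde K_i$, with $L_1=E_{23}-E_{32}$ and cyclically, and $\tilde L_i=-K_i$. For complex $z$ we write $zK_i$ for $(\re z)K_i+(\im z)L_i$.

The action and the SW equations are \cite{AC,ACD}
\begin{gather}
I=\int\cL=\frac1{32\pi}\int\operatorname{Tr}\big(i\gamma_5\hat R\wedge_\star\hat e\wedge_\star\hat e\big),\qquad \hat R=d\hat\omega+\hat\omega\wedge_\star\hat\omega,\label{action}\\
\partial_\Theta\hat\omega=-\tfrac i4\epsilon^{AB}\{i_A\hat\omega,\ \ell_B\hat\omega+i_B\hat R\}_\star,\qquad
\partial_\Theta\hat e=-\tfrac i4\epsilon^{AB}\{i_A\hat\omega,\ 2\ell_B\hat e+[i_B\hat\omega,\hat e]_\star\}_\star .\label{SWeq}
\end{gather}
Here $i_A$ is contraction with $X_A$, $\epsilon^{12}=1$, and $\hat e=\gamma(e)$, $\hat\omega=\gamma(\omega)$ at $\Theta=0$. Our signature and the sign of $\hat\omega$ are opposite to those of \cite{ACD}. The field equations follow by varying $e$ and $\omega$ with the $X_A$ fixed. The action is Lorentz invariant and even in $\Theta$ \cite{ACD}. All geometric quantities below refer to the metric $g=e^a\otimes e_a$.

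We take $X_2=\partial_\phi$. On fields independent of $\phi$, every $\star$-product is an ordinary product. Writing
\begin{equation}
\hat e=\gamma(u)+\gamma_5\gamma(v),\qquad \hat\omega=\gamma(\omega')+i\Theta(\alpha-\Gamma\tilde\alpha),
\end{equation}
we have $\hat e\hat e=B^{ab}\gamma_{ab}-2i\Gamma\sigma$, and the trace gives
\begin{equation}\label{L}
32\pi\cL=\epsilon_{abcd}R^{ab}(\omega')B^{cd}+8\Theta\,d\alpha\wedge\sigma,\qquad B^{ab}=u^au^b-v^av^b,\quad \sigma=u^av_a .
\end{equation}
Put $p=i_1\omega$ and $q=i_2\omega$. By \eqref{cliff} and \eqref{SWeq}, $u-e$ and $\omega'-\omega$ are $O(\Theta^2)$, and to lowest order $v=\Theta v_1$, with
\begin{equation}\label{first}
v_1=\tfrac14\big[\tilde p(2\ell_2e+qe)-\tilde q(2\ell_1e+pe)\big],\qquad
\alpha=-\tfrac1{16}\tr\big[p(2\ell_2\omega-Dq)-q(2\ell_1\omega-Dp)\big].
\end{equation}
On a vacuum solution of general relativity, the second-order parts of $u$ and $\omega'$ contribute only an exact form. Up to that form, the coefficient of $\Theta^2$ in $\cL$ is
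\begin{equation}\label{L2}
32\pi\cL_2=-\epsilon_{abcd}R^{ab}v_1^cv_1^d+8\,d\alpha\wedge e^av_{1a}.
\end{equation}

\subsection{The radial twist}

\emph{For $X_1=\xi(r)\partial_r$ with $\xi\neq0$, no power series solution of the field equations reduces to Schwarzschild at $\Theta=0$.} The case $\xi=1$ is the twist of \cite{TZ}. The obstruction is of the kind familiar from explicit breaking of diffeomorphism invariance \cite{kos}.

The Einstein part of the field equations obeys the Bianchi identity for arbitrary fields. If a solution exists, the order-$\Theta^2$ source evaluated on Schwarzschild must therefore obey it too. Thus $\int\cL_2$, per unit time, is stationary under diffeomorphisms of $(e,\omega)$. By covariance it is stationary under $\delta X_1=[X_1,\varepsilon\partial_r]$, for any $\varepsilon(r,\theta)$ of compact support.

To test this we allow $\xi=\xi(r,\theta)$. With $x=m/r$, $f=1-2x$ and $N=\sqrt f$, the diagonal Schwarzschild tetrad has
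\begin{equation}
\omega=\frac{m}{r^2}K_1dt-NL_3\,d\theta+(NsL_2-cL_1)d\phi .
\end{equation}
Then $p=0$, and \eqref{first} gives $v_1=-\frac12(cK_1-NsK_2)\ell_1e$ and $\alpha=-m\xi s^2d\phi/4r^2$. Here
\[
\ell_1e^0=\frac{x\xi}{rf}e^0,\qquad \ell_1e^1=\Big(\xi_r-\frac{x\xi}{rf}\Big)e^1+\frac{\xi_\theta}{rN}e^2,\qquad \ell_1e^2=\frac\xi re^2 .
\]
Inserting these and the curvature \eqref{curv} at $a=0$ into \eqref{L2}, we find that $32\pi\cL_2$ is $s\,dt\,dr\,d\theta\,d\phi$ times
\begin{equation}
\frac{\xi\xi_r}{r}\Big[\frac{2x^2c^2}{f}-2xc^2-x(1-x)s^2\Big]+\frac{sc\,\xi\xi_\theta}{r^2}\Big[\frac{x^2}{f}-2x\Big]+\frac{\xi^2}{r^2}\Big[(2x-3x^2)s^2-\frac{2x^3c^2}{f^2}\Big].
\end{equation}
Integration by parts turns this into $U\xi^2$, where
\begin{equation}
U=\frac{x^2}{r^2f}\big[2c^2+(3x-1)s^2\big].
\end{equation}
Stationarity under $\delta\xi=\xi\varepsilon_r-\varepsilon\xi_r$ means $\partial_r(U\xi^3)=0$. For $\xi=\xi(r)$, both $\xi^3x^2/r^2f$ and its product with $3x-1$ must then be constant. This forces $\xi=0$.

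\subsection{The Killing twist to all orders}

From now on $X_1=\partial_t$, which gives the angular twist used for matter fields in \cite{DKS}, and $\Theta$ is a length. We consider $e$ and $\omega$ independent of $t$ and $\phi$. We may impose this symmetry before varying, because $t$- and $\phi$-derivatives of a variation drop out after integration by parts against invariant coefficients. The obstruction above is now absent, since diffeomorphisms that respect the symmetry leave the $X_A$ unchanged.

For such fields $i_1R=-Dp$, $i_2R=-Dq$ and $i_2i_1R=[p,q]$. The solution of \eqref{SWeq} is
\begin{gather}
\omega'=\omega,\qquad \alpha=\tfrac1{16}\tr(pDq-qDp),\qquad \tilde\alpha=\tfrac1{16}\tr(\tilde pDq-\tilde qDp),\label{alpha}\\
u=\cosh(\Theta\W)\,e,\qquad v=\sinh(\Theta\W)\,e,\qquad \W=\tfrac14(\tilde pq-\tilde qp).\label{W}
\end{gather}
Indeed $i_A\alpha=i_A\tilde\alpha=0$, because $p,q,\tilde p,\tilde q$ are trace-orthogonal to $[p,q]$. So $i_A\hat\omega$ does not depend on $\Theta$. Also, $1$ and $\Gamma$ commute with $\gamma(p)$ and $\gamma(q)$. The right side of the equation for $\hat\omega$ is therefore the constant $i(\alpha-\Gamma\tilde\alpha)$. By \eqref{cliff}, the other equation becomes $\partial_\Theta u=\W v$, $\partial_\Theta v=\W u$.

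Equations \eqref{L}, \eqref{alpha} and \eqref{W} give the Lagrangian to all orders. It is covariant under the Lorentz transformations that preserve the ansatz, and it depends on the $X_A$ only through $\Theta X_1\wedge X_2$. It is quadratic in $e$ and contains no derivative of $e$. Hence the tetrad equation implies
\begin{equation}\label{onshell}
\cL=0\quad\text{on every solution.}
\end{equation}

We shall need $\W$ for $p=zK_1$ and $q=wK_1+yK_2$. With subscripts $R$ and $I$ for real and imaginary parts, matrix multiplication gives
\begin{equation}\label{Wexp}
\W=\tfrac14\im(\bar zw)\operatorname{diag}(1,1,-1,-1)+\tfrac12\big(z_Iy_IE_{03}-z_Ry_RE_{30}+z_Ry_IE_{21}-z_Iy_RE_{12}\big).
\end{equation}

\subsection{The corrected Schwarzschild black hole}

The reflections of $t$ and of $\phi$ are symmetries of the action. We may therefore take $e^0=Ndt$, $e^3=Cd\phi$, $\omega^{0i}=P_idt$ and $\omega^{3i}=Q_id\phi$ for $i=1,2$, with $e^i$ and $\omega^{12}$ in the $(r,\theta)$ plane. Then $\alpha=0$. Put $j=P_1Q_2-P_2Q_1$ and $H=\cosh(\Theta j/2)$.

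Rotating to $P_2=0$ and using \eqref{Wexp}, we see that $\W$ has eigenvalue $-j/4$ on the directions $0$ and $Q^\perp$, and $+j/4$ on the directions $3$ and $P^\perp$. In this eigenbasis, $B^{ab}=e^{ab}$ for equal eigenvalues and $B^{ab}=He^{ab}$ otherwise. Hence
\begin{equation}
\cL=H\cL_{EH}-(H-1)\cL',\qquad 8\pi\cL'=\frac1{2j}\big[N\,d|Q|^2\wedge Q_*-C\,d|P|^2\wedge P_*\big]dt\,d\phi ,
\end{equation}
where $\cL_{EH}$ is \eqref{L} at $\Theta=0$, $Q_*=P_ie^i$ and $P_*=Q_ie^i$. We absorb the first factor $H$ into $\bar g=Hg$. The torsion is determined algebraically and is $O(\Theta^2)$, so it changes the action only at $O(\Theta^4)$. With $P=\nabla N$ and $Q=\nabla C$ we get
\begin{equation}\label{Lstat}
\cL=\cL_{EH}[\bar g]+\frac{\Theta^2}{256\pi}\,j\,\big[d|P|^2\wedge d(C^2)-d|Q|^2\wedge d(N^2)\big]dt\,d\phi+O(\Theta^4).
\end{equation}

On Schwarzschild with mass $M$ and $x=M/r$, we have $P=(M/r^2,0)$, $Q=(\sqrt f s,c)$ and $j=Mc/r^2$. A variation $h_{ij}$ of the two-dimensional metric gives $\delta|P|^2=-h(P,P)$, $\delta|Q|^2=-h(Q,Q)$ and $\delta j=-\frac12j\,h_{ii}$. The orthonormal components of the field equations are then $\bar G_{ab}=(\Theta^2M^2/8r^6)\,t_{ab}$, with
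\begin{gather}
t_{11}=x(2+s^2)-s^2,\qquad t_{22}=(4x-1)c^2,\qquad t_{12}=-\sqrt f\,sc,\\
t_{33}=t_{22}+(5-16x)s^2,\qquad t_{00}=-t_{11}+f(18-19s^2).
\end{gather}
The second line follows from the first by conservation of the source.

Only the multipoles $l=0$ and $l=2$ occur. With $\lambda=\Theta^2/12M^2$ and $Y=\frac12(3c^2-1)$, we write in Regge--Wheeler gauge \cite{RW}
\begin{equation}\label{metric}
\bar g=-Fe^{2\delta_0}(1+\lambda h_0Y)dt^2+\frac{1+\lambda h_1Y}{F}dr^2+r^2(1+\lambda h_2Y)(d\theta^2+s^2d\phi^2).
\end{equation}
The $l=0$ equations are $(rF)'=1-\lambda x^4(9-20x)$ and $r\delta_0'=4\lambda x^4$. The $l=2$ parts of $\bar G_{22}-\bar G_{33}$, $\bar G_{12}$ and $\bar G_{11}$ give
\begin{gather}
h_0+h_1=5x^4-16x^5,\qquad r(h_0+h_2)'+\frac xf(h_0-h_1)-h_0-h_1=-x^4,\\
rfh_0'+r(1-x)h_2'-3h_0-h_1-2h_2=x^4-x^5 .
\end{gather}
The remaining equations follow from the Bianchi identity. Substitution shows that a solution is
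\begin{gather}
F=1-2x+\lambda(3x^4-5x^5),\qquad \delta_0=-\lambda x^4,\qquad g=\big(1-\tfrac32\lambda x^4c^2\big)\bar g,\\
h_0=-\tfrac12x^3(1-x+4x^2),\qquad h_1=\tfrac12x^3(1+9x-28x^2),\qquad h_2=\tfrac14x^3(2-7x+16x^2).
\end{gather}

The ADM mass is $M$, and the horizon lies at $r_h=2M(1-\lambda/32)$. It is regular, because $h_0-h_1=-fx^3(1+6x)$ vanishes there. The torsion is polynomial in the Schwarzschild curvature, the Killing vectors and their derivatives, so it is smooth too, and it decays as $r^{-5}$. The surface gravity $\kappa=\frac12e^{\delta_0}F'(r_h)$ and the area of the horizon in the metric $g$ give
\begin{equation}\label{TSstat}
T=\frac{\kappa}{2\pi}=\frac1{8\pi M}\Big(1+\frac{\Theta^2}{384M^2}\Big),\qquad \frac A4=4\pi M^2-\frac{\pi\Theta^2}{32}.
\end{equation}

\section{First law of black hole thermodynamics from the NC action}

We call a stationary axisymmetric solution a \emph{regular black hole} if it satisfies two conditions.
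\begin{itemize}
\item[(a)] The metric and torsion are smooth on the axis and on a bifurcate Killing horizon generated by $\chi=\partial_t+\Omega\partial_\phi$, with surface gravity $\kappa=2\pi T>0$. A surface $\mathcal S$ of constant $t$ joins the bifurcation sphere $\cB$, of area $A$, to infinity.
\item[(b)] At large $r$ the tetrad differs from the diagonal Schwarzschild tetrad of mass $M$ by $O(r^{-2})$, and the torsion is $O(r^{-4})$. Each derivative improves the decay by one power, and the same bounds hold for variations.
\end{itemize}
The solution may be exact, or a power series in $\Theta^2$ for which the conditions hold order by order. We define
\begin{equation}\label{defs}
S=\frac A4,\qquad J=-\frac1{32\pi}\oint_\infty\epsilon_{abcd}\,q^{ab}e^{cd},\qquad \cA=-\int_{\mathcal S}i_1\frac{\partial\cL}{\partial\Theta}.
\end{equation}
Here $J$ is the Komar angular momentum, and $\partial/\partial\Theta$ acts on the explicit $\Theta$ in \eqref{L} and \eqref{W}. By (b), $\W=O(r^{-2})$, $Dp=O(r^{-3})$ and $Dq=O(r^{-2})$. So the integrand of $\cA$ is $O(r^{-7})$ and the integral converges.

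Our main result is the following. \emph{For every smooth family of regular black holes, and to all orders in $\Theta$,}
\begin{gather}
\tfrac12M=TS+\Omega J+\Theta\cA,\label{smarr}\\
dE=TdS+\Omega dJ+\cA\,d\Theta,\qquad E=M-\Theta\cA .\label{law}
\end{gather}

To prove it we first vary \eqref{alpha}. This gives $\delta\alpha=\beta+\frac1{16}d\tr(p\,\delta q-q\,\delta p)$, where
\begin{equation}
\beta=\tfrac18\tr\big(\delta p\,Dq-\delta q\,Dp-[p,q]\,\delta\omega\big),\qquad i_A\beta=0 .
\end{equation}
Since $\beta$ contains no derivative of $\delta\omega$, on a solution we have
\begin{equation}
\delta\cL=d\vartheta+\frac{\partial\cL}{\partial\Theta}\delta\Theta,\qquad 32\pi\vartheta=\epsilon_{abcd}\,\delta\omega^{ab}B^{cd}+8\Theta\,\beta\wedge\sigma .
\end{equation}
Along a family of solutions $\delta\cL=0$, by \eqref{onshell}. All these forms are invariant under $\chi$, so $i_\chi d\vartheta=-d\,i_\chi\vartheta$.

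We choose coordinates in which $\cB$ and the axis do not move, and frames with $e^0,e^1$ normal to $\cB$ and $e^2,e^3$ normal to the axis. By (a), the components of $e$ and $\omega$ are smooth up to these boundaries, and
\begin{equation}\label{bc}
i_\chi e=0,\quad i_\chi\omega=\kappa K_1\quad\text{on }\cB;\qquad i_2e=0,\quad q=\mp L_1\quad\text{on the axis.}
\end{equation}
Every term of $i_2i_1\vartheta$ contains $i_2e$ or $\delta q$, so the axis carries no flux. Stokes' theorem on $\mathcal S$ gives
\begin{equation}\label{stokes}
\oint_\infty i_\chi\vartheta-\oint_\cB i_\chi\vartheta=-\cA\,\delta\Theta .
\end{equation}

At infinity the $\partial_\phi$ part of $\chi$ is tangent to the sphere and drops out. By (b), $B^{ab}-e^{ab}$ and $\beta$ are $O(r^{-4})$. Only the following parts of $\delta\omega$ contribute:
\[
\delta\omega^{01}=\frac{\delta M}{r^2}dt,\qquad \delta\omega^{12}=\frac{\delta M}{r}d\theta,\qquad \delta\omega^{31}=-\frac{\delta M}{r}s\,d\phi .
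\]
They give $32\pi\vartheta\to-4\,\delta M\,s\,dt\,d\theta\,d\phi$, and hence
\begin{equation}\label{inf}
\oint_\infty i_\chi\vartheta=-\tfrac12\delta M .
\end{equation}

On $\cB$, the conditions \eqref{bc} give $i_\chi B^{ab}=i_\chi\sigma=0$ and $i_\chi\delta\omega=\delta\kappa\,K_1-\delta\Omega\,q$. Therefore
\begin{equation}\label{hor}
\oint_\cB i_\chi\vartheta=\frac{\delta T}{4}\oint_\cB B^{23}+J_\cB\,\delta\Omega,\qquad J_\cB=-\frac1{32\pi}\oint_\cB\epsilon_{abcd}\,q^{ab}B^{cd}.
\end{equation}
The $X_A$ are linearly dependent on $\cB$, so $[p,q]=i_2i_1R=0$ there. Since $p=\kappa K_1-\Omega q$, it follows that $q=wK_1$. By \eqref{Wexp}, $\W$ is then a multiple $\mu$ of the identity on the tangent plane of $\cB$. Thus
\begin{equation}
B^{23}=(\cosh^2\Theta\mu-\sinh^2\Theta\mu)\,e^{23}=e^{23},
\end{equation}
and the coefficient of $\delta T$ in \eqref{hor} is exactly $A/4$.

It remains to identify $J_\cB$. The substitution $\phi\to\phi+\varepsilon t$ preserves $X_1\wedge X_2$, so it maps solutions to solutions with the same $\Theta$. Its generator has $\delta\omega=q\,dt$, $\delta p=q$, $\delta q=0$ and $\beta=\frac18\tr(qDq)$. The form
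\begin{equation}
32\pi\,i_\chi\vartheta\big|_{\mathcal S}=\epsilon_{abcd}\,q^{ab}B^{cd}-8\Theta\,\beta\wedge i_\chi\sigma
\end{equation}
is therefore closed, and it has no flux through the axis. Its second term vanishes on $\cB$ and is $O(r^{-4})$ on large spheres. Hence $J_\cB=J$.

Equations \eqref{stokes}--\eqref{hor} now give
\begin{equation}\label{gibbs}
dG=-S\,dT-J\,d\Omega+\cA\,d\Theta,\qquad G=\tfrac12M .
\end{equation}
Next we multiply $e$ by a constant $\Lambda$ and substitute $t\to t/\Lambda$. This sends $p\to p/\Lambda$, so it produces a regular black hole with parameter $\Lambda\Theta$, mass $\Lambda M$, temperature $T/\Lambda$ and angular velocity $\Omega/\Lambda$. Applying \eqref{gibbs} to this family gives \eqref{smarr}. Finally, $G+TS+\Omega J=M-\Theta\cA$ by \eqref{smarr}, and the differential of this identity is \eqref{law}. This completes the proof.

The proposal \eqref{TZlaw} thus holds exactly, provided that its left side is the thermodynamic energy $E$. For the ADM mass it reads
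\begin{equation}\label{ADM}
dM=TdS+\Omega dJ+2\cA\,d\Theta+\Theta\,d\cA ,
\end{equation}
and the last term survives at fixed $\Theta$. Volume terms in the first law are known to occur in other theories with fixed background fields \cite{WGL}.

\section{NC potential and modified first law of the rotating black hole}

We now consider regular black holes that are power series in $\Theta^2$ starting from Kerr. As is usual in this method \cite{RS}, we assume that the rotating family exists. Its metric is not needed: by \eqref{defs},
\begin{equation}\label{Alead}
\cA=-2\Theta\int_{\mathcal S}i_1\cL_2+O(\Theta^3),
\end{equation}
with $\cL_2$ evaluated on the uncorrected solution. Here \eqref{L2} holds with $v_1=\W e$ and no exact form, because $\omega'=\omega$.

\subsection{The NC potential}

Let $\Delta=r^2-2mr+a^2$, $\zeta=r-iac=\varrho e^{-i\nu}$ and $\psi=m/\zeta^3$. Carter's tetrad \cite{carter} is
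\begin{equation}
e^0=\frac{\sqrt\Delta}{\varrho}(dt-as^2d\phi),\quad e^1=\frac{\varrho\,dr}{\sqrt\Delta},\quad e^2=\varrho\,d\theta,\quad e^3=\frac s\varrho\big[(r^2+a^2)d\phi-a\,dt\big].
\end{equation}
Its volume form is $e^{0123}=\varrho^2s\,dt\,dr\,d\theta\,d\phi$, and its curvature is
\begin{equation}\label{curv}
R=\psi\big[2(e^{01}+ie^{23})K_1-(e^{02}+ie^{31})K_2-(e^{03}+ie^{12})K_3\big].
\end{equation}
From $p_{ab}=\nabla_bX_{1a}$ and $q_{ab}=\nabla_bX_{2a}$ we obtain the form assumed in \eqref{Wexp}, with
\begin{equation}
z=\frac m{\zeta^2},\qquad w=-ic-as^2\Big(z+\frac1\zeta\Big),\qquad y=\frac{is\sqrt\Delta}{\zeta},\qquad \im(\bar zw)=-\frac{mc(r^2-a^2)}{\varrho^4}.
\end{equation}
By \eqref{Wexp} and \eqref{curv}, the form $\epsilon_{abcd}R^{ab}v_1^cv_1^d$ is $e^{0123}$ times
\begin{multline}
2\psi_R(\im\bar zw)^2-\tfrac12\psi_R\im z^2\im y^2+\psi_I\big(\tfrac12\im z^2\re y^2-\re z^2\im y^2\big)\\
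=2\psi_R(\im\bar zw)^2+\frac{m^3\Delta s^2}{\varrho^9}\cos5\nu\sin^22\nu .
\end{multline}
For the other term of \eqref{L2} we use $[p,q]=-s\sqrt\Delta\,\psi K_3$ and find
\begin{equation}
d\alpha=\tfrac18\tr\big(i_1R\wedge i_2R-R[p,q]\big)=\tfrac32s\sqrt\Delta\,\im(\psi^2)\,e^{12}.
\end{equation}
The $e^{03}$ component of $e^av_{1a}$ is $\frac12\re(zy)=-\frac12s\sqrt\Delta\,\psi_I$. Altogether,
\begin{equation}\label{L2kerr}
32\pi\cL_2=-m^3\Big[\frac{2c^2(r^2-a^2)^2}{\varrho^{11}}\cos3\nu+\frac{\Delta s^2}{\varrho^9}\big(\cos5\nu\sin^22\nu+12\cos3\nu\sin^23\nu\big)\Big]e^{0123}.
\end{equation}

Let $r_+$ be the outer horizon radius, and put $k=a/r_+\in[0,1)$ and $Z=1+k^2$, so that $a/m=2k/Z$. In the variables $b=a/r$ and $\tau=bc$, Eq.~\eqref{Alead} becomes $\cA=\Theta m^3\mathcal K/4a^4$, where
\begin{gather}
\mathcal K=\int_0^kdb\int_0^bd\tau\Big[2(1-b^2)^2g_1(\tau)+\Big(1-\frac Zkb+b^2\Big)(b^2-\tau^2)g_2(\tau)\Big],\\
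g_1=\frac{\tau^2(1-3\tau^2)}{(1+\tau^2)^6},\qquad g_2=\frac{4\tau^2(28-109\tau^2+62\tau^4-9\tau^6)}{(1+\tau^2)^8}.
\end{gather}
We integrate over $b$ first. With $\Pi(b)=b-\frac23b^3+\frac15b^5$ and $\langle h\rangle=\int_0^kh\,d\tau$, the result is
\begin{multline}\label{Ksum}
\mathcal K=2\Pi(k)\langle g_1\rangle+\Big(\frac{k^3}{12}-\frac{k^5}{20}\Big)\langle g_2\rangle-\Big(\frac k2-\frac{k^3}6\Big)\langle\tau^2g_2\rangle-\frac Z{4k}\langle\tau^4g_2\rangle\\
+\big\langle\big(\tfrac23\tau^3+\tfrac2{15}\tau^5\big)g_2-2\Pi g_1\big\rangle .
\end{multline}
The first four integrals have the form $c_1\arctan k+k\sum_{n=1}^7c_nZ^{-n}$. Their coefficients, which can be checked by differentiation, are
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|ccccccc}
&c_1&c_2&c_3&c_4&c_5&c_6&c_7\\\hline
g_1&-\frac1{128}&-\frac1{192}&-\frac1{240}&\frac{17}{40}&-\frac25&0&0\\
g_2&\frac{13}{32}&\frac{13}{48}&\frac{13}{60}&\frac{373}{70}&-\frac{4076}{105}&\frac{1924}{21}&-\frac{416}7\\
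\tau^2g_2&-\frac18&-\frac1{12}&\frac{107}{15}&-\frac{1926}{35}&\frac{15724}{105}&-\frac{3380}{21}&\frac{416}7\\
\tau^4g_2&-\frac9{32}&\frac{189}{16}&-\frac{1667}{20}&\frac{17159}{70}&-\frac{12036}{35}&\frac{1612}7&-\frac{416}7
\end{array}
\]
The last integral in \eqref{Ksum} equals
\[
\frac1{15}\Big(\frac{27}Z-\frac{215}{2Z^2}-\frac{44}{Z^3}+\frac{1036}{Z^4}-\frac{2096}{Z^5}+\frac{1664}{Z^6}-\frac{3328}{7Z^7}\Big)-\frac{19}{70}.
\]
In the sum, the powers $Z^{-5}$, $Z^{-6}$ and $Z^{-7}$ cancel, and
\begin{equation}
\mathcal K=\frac{3Z^2(4-Z)}{128}\frac{\arctan k}{k}+\frac1{13440}\Big(\frac{2048}{Z^4}-\frac{5632}{Z^3}+\frac{5504}{Z^2}-\frac{624}Z-2976+1050Z-315Z^2\Big).
\end{equation}

The NC potential for arbitrary spin is therefore
\begin{equation}\label{Aresult}
\cA=\frac{\Theta\,\Phi(k)}{384\,m}+O(\Theta^3),
\end{equation}
where $\Phi=6Z^4\mathcal K/k^4$, that is,
\begin{multline}\label{Phi}
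\Phi(k)=\frac{9(3-k^2)(1+k^2)^6}{64k^5}\arctan k\\
-\frac{945+5040k^2+8449k^4+8328k^6+2451k^8+840k^{10}+315k^{12}}{2240\,k^4}.
\end{multline}
Its limits are $\Phi=1+\frac65k^2+O(k^4)$ and $\Phi(1)=\frac{9\pi}2-\frac{412}{35}\approx2.366$. The inequality $\arctan k\ge3k/(3+k^2)$ gives, for $0\le k\le1$,
\begin{equation}
2240(3+k^2)\Phi\ge6468+9092k^2+7944k^4-2136k^6-4620k^8-1260k^{10}>0 .
\end{equation}
So $\cA$ has the sign of $\Theta$ at every spin.

At zero spin, $\cA=\Theta/192r_h$. This has the Coulomb-like form noticed in \cite{TZ}, but with the opposite sign and no constant term. The explicit solution \eqref{TSstat} gives an independent check, since it yields $\frac12M-TS=\Theta^2/384M$, in agreement with \eqref{smarr} and \eqref{Aresult}.

\subsection{Phase transition and pressure}

Integrating \eqref{gibbs} in $\Theta$ at fixed $T$ and $\Omega$ gives
\begin{equation}\label{G}
G=\frac m2+\frac{\Theta^2\Phi(k)}{768\,m}+O(\Theta^4),\qquad T=\frac{1-k^2}{8\pi m},\quad \Omega=\frac k{2m}.
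\end{equation}
A small correction to $G$ at fixed $(T,\Omega)$ equals the correction to $E$ at fixed $(S,J)$. The mass formulas through order $\Theta^2$ are therefore
\begin{equation}\label{mass}
E=m+\frac{\Theta^2\Phi(k)}{768\,m},\qquad M=m+\frac{\Theta^2\Phi(k)}{256\,m},\qquad\text{with}\quad m^2=\frac S{4\pi}+\frac{\pi J^2}S,\quad k=\frac{2\pi J}S .
\end{equation}
Since $\Phi>0$, non-commutativity raises the mass at fixed $S$ and $J$, and lowers the entropy at fixed $M$ and $J$. The limit $T\to0$ of \eqref{mass} gives the corrected extremal mass,
\begin{equation}
M_{\rm ext}^2=J+\Big(\frac{9\pi}{256}-\frac{103}{1120}\Big)\Theta^2 .
\end{equation}

The last term of \eqref{ADM} cannot be removed by redefining the entropy. At fixed $\Theta$ we have $(dM-\Omega dJ)/T=dS+\Theta\,d\cA/T$, and this form is closed only if $\cA$ depends on $T$ alone. However, $\cA=\pi\Theta T\,\Phi(k)/48(1-k^2)$ depends on the spin as well.

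The equation $\Omega/T=4\pi k/(1-k^2)$ determines $k$ uniquely and analytically. Hence \eqref{G} is single-valued and analytic for all $T>0$ and $\Omega\geq0$, and it has no swallowtail. For the static black hole,
\begin{equation}
G=\frac1{16\pi T}+\frac{\pi\Theta^2T}{96}+O(\Theta^4),\qquad T\frac{\partial S}{\partial T}=-\frac1{8\pi T^2}+O(\Theta^4).
\end{equation}
The heat capacity is thus uncorrected at this order, and there is no static phase transition in the range $M\gg|\Theta|$ where the expansion applies.

Reference \cite{TZ} also introduces a pressure conjugate to a geometric horizon volume. On the present family such a volume is a function of $S$, $J$ and $\Theta$. It is not an independent variable, and \eqref{law} is complete without it.

\section{Conclusion}

We have derived the modified first law from a gauge-invariant NC action. For the twist $\partial_t\wedge\partial_\phi$, the area law, the Smarr relation \eqref{smarr} and the first law \eqref{law} hold to all orders in $\Theta$, with or without rotation. The energy in this law is $M-\Theta\cA$. The leading NC potential is finite and is given in closed form by \eqref{Aresult} and \eqref{Phi}. The static solution \eqref{metric} has a regular horizon and confirms these formulas. The radial twist admits no corrected Schwarzschild solution of the same action.

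These results have three limits. First, they concern the action \eqref{action} with the standard SW equations \eqref{SWeq}, and not the de Sitter contraction \cite{cham1} used in \cite{TZ}. Other solutions of the SW condition can change the numerical coefficients. Second, we constructed the black hole explicitly only for $J=0$ at order $\Theta^2$. With rotation or at higher orders, our formulas apply to any regular solution, but we have not proved existence. Third, \eqref{Aresult} does not describe the final stage of evaporation, where $M\lesssim|\Theta|$. The exact relations of Sect.~3 still apply to any regular solution of \eqref{L} in that regime.

\begin{thebibliography}{99}
\small
\bibitem{bek} J. D. Bekenstein, Phys. Rev. D 7 (1973) 2333.
\bibitem{haw} S. W. Hawking, Commun. Math. Phys. 43 (1975) 199.
\bibitem{SW} N. Seiberg and E. Witten, JHEP 09 (1999) 032.
\bibitem{cham1} A. H. Chamseddine, Phys. Lett. B 504 (2001) 33.
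\bibitem{cham2} A. H. Chamseddine, Phys. Rev. D 69 (2004) 024015.
\bibitem{AC} P. Aschieri and L. Castellani, JHEP 06 (2009) 086; arXiv:1111.4822.
\bibitem{ACD} P. Aschieri, L. Castellani and M. Dimitrijevi\'c, \emph{Noncommutative gravity at second order via Seiberg-Witten map}, arXiv:1207.4346.
\bibitem{CTZ} M. Chaichian, A. Tureanu and G. Zet, Phys. Lett. B 660 (2008) 573.
\bibitem{TZ0} A. Touati and S. Zaim, Annals Phys. 455 (2023) 169394.
\bibitem{TZ} A. Touati and S. Zaim, \emph{On modified first law of black hole thermodynamics in the non-commutative gauge theory}, arXiv:2205.13052.
\bibitem{JKP} T. Juri\'c, A. Naveena Kumara and F. Po\v zar, Nucl. Phys. B 1017 (2025) 116950.
\bibitem{ZB} S. Zaim and F. Z. Bara, arXiv:2607.11991.
\bibitem{QDE} W. Qiu, E. Di Grezia and G. Esposito, arXiv:2612.05931.
\bibitem{KRW} A. Naveena Kumara, V. Rajagopal and P. Wu, arXiv:2604.08629.
\bibitem{ADE} P. Aschieri, E. Di Grezia and G. Esposito, arXiv:1103.3348.
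\bibitem{SS} P. Schupp and S. Solodukhin, arXiv:0906.2724.
\bibitem{OS} T. Ohl and A. Schenkel, arXiv:0906.2730.
\bibitem{ACsol} P. Aschieri and L. Castellani, arXiv:0906.2774.
\bibitem{wald} R. M. Wald, Phys. Rev. D 48 (1993) R3427.
\bibitem{IW} V. Iyer and R. M. Wald, Phys. Rev. D 50 (1994) 846.
\bibitem{RS} H. S. Reall and J. E. Santos, JHEP 04 (2019) 021.
\bibitem{kos} V. A. Kosteleck\'y, Phys. Rev. D 69 (2004) 105009.
\bibitem{DKS} M. Dimitrijevi\'c \'Ciri\'c, N. Konjik and A. Samsarov, Class. Quantum Grav. 35 (2018) 175005.
\bibitem{RW} T. Regge and J. A. Wheeler, Phys. Rev. 108 (1957) 1063.
\bibitem{WGL} S.-F. Wu, X.-H. Ge and Y.-X. Liu, \emph{First law of black hole mechanics in variable background fields}, arXiv:1602.08661.
\bibitem{carter} B. Carter, Commun. Math. Phys. 10 (1968) 280.
\end{thebibliography}
\end{document}
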